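\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zh}{\hat{0}}
\newcommand{\oneh}{\hat{1}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\PS}{\textup{PSPACE}}
\newcommand{\Ppoly}{\textup{P/poly}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[The Complexity of Lexicographic Shellability]{Chain-Lexicographic Shellability of Posets is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether a finite bounded poset is CL-shellable is PSPACE-complete. The same holds for CC-shellability, for TCL-shellability, and for the existence of a recursive first atom set in the sense of Lacina and Stadnyk. All of these problems remain PSPACE-complete for graded posets whose duals are CL-shellable, and the first remains so for graded CC-shellable posets. In contrast, EL- and EC-shellability are NP-complete. We also construct CL-shellable posets with $O(n^2)$ elements for which every recursive atom ordering uses $2^n$ different orderings of the upper covers of a single element.
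\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{table}[h]
\begin{tabular}{lll}
\hline
Property to be decided & Complexity & Proved in\\
\hline
EL-shellable; EC-shellable & \NP-complete & Theorem \ref{thm:edge}\\
CL-shellable (RAO, GRAO) & \PS-complete & Theorem \ref{thm:main}\\
CC-shellable (TCL, LCRFAS) & \PS-complete & Theorem \ref{thm:main}\\
admits an RFAS & \PS-complete & Theorem \ref{thm:main}\\
CL-shellable, given CC-shellable & \PS-complete & Theorem \ref{thm:ccvscl}\\
\hline
\end{tabular}
\medskip
\caption{The complexity of lexicographic shellability for a poset given by its Hasse diagram.}
\label{tab:summary}
\end{table}

A shelling of the order complex of a poset $P$ determines its homotopy type and, when $P$ is graded, shows that $P$ is Cohen--Macaulay. In practice such shellings are usually found by labeling the cover relations of $P$ and listing the maximal chains in the dictionary order of their labels. The survey \cite{Wachs} describes many applications of this method, which is called lexicographic shellability.

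The versions of the method fall into two groups. In Bj\"orner's EL-labelings \cite{Bj80} and Kozlov's EC-labelings \cite{Kozlov}, each cover relation receives one label. In the CL-labelings of Bj\"orner and Wachs \cite{BW82}, Kozlov's CC-labelings, and the TCL-labelings of Hersh and Stadnyk \cite{Hersh,HS}, the label of $x\lessdot y$ may also depend on the root, that is, on the saturated chain by which $x$ was reached from the bottom of $P$.

Much work has gone into understanding the second group. Bj\"orner and Wachs \cite{BW83} reformulated CL-shellability in terms of recursive atom orderings (RAO), and Hersh and Stadnyk \cite{HS} relaxed these to generalized recursive atom orderings (GRAO). Lacina and Stadnyk \cite{LS} introduced recursive first atom sets (RFAS) and showed that the labeling-compatible ones (LCRFAS) characterize CC-shellability. The notions are not all equivalent. There are shellable posets that are not CL-shellable \cite{VW,Walker}, CL-shellable posets that are not EL-shellable \cite{Li}, and CC-shellable posets that are not CL-shellable \cite{LS}.

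Each of these reformulations simplifies what must be specified at one root. None of them removes the roots, and a poset can have exponentially many. One may therefore ask whether CL- or CC-shellability has a characterization by a manageable amount of data, as EL-shellability does. One may also ask whether some simple criterion picks out the CL-shellable posets among the CC-shellable ones. We show that the answer to both questions is no, unless $\NP=\PS$.

The closest earlier result is due to Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}. They proved that shellability of pure two-dimensional complexes is \NP-complete, and deduced that CL-shellability is \NP-hard for posets of length at most $d$, for each $d\ge4$. Related \NP-hardness theorems for simplicial complexes appear in \cite{PT,SW,Woodroofe}. A poset of bounded length has only polynomially many roots, so these results do not measure the cost of roots. To our knowledge, no stronger lower bound for CL-shellability has appeared.

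Our main result, Theorem \ref{thm:main}, is that all of the root-dependent notions above are \PS-complete. One reduction handles them simultaneously. From a quantified Boolean formula $\Phi$ we build a graded poset $P(\Phi)$. If $\Phi$ is true, then $P(\Phi)$ is CL-shellable. If $\Phi$ is false, then there is no way to declare ascents in $P(\Phi)$ so that each rooted interval has exactly one ascending chain. In both cases the dual of $P(\Phi)$ is CL-shellable, so the difficulty is purely lexicographic. In Theorem \ref{thm:ccvscl} we show that CL-shellability stays \PS-complete among graded CC-shellable posets. Thus the distinction found in \cite{LS} is as hard to detect as CL-shellability itself.

The construction has consequences that need no hypothesis from complexity theory. Li's examples show that dependence on the root cannot always be avoided. Theorem \ref{thm:memory} shows that an exponential amount of it can be necessary. The smallest case is a graded CC-shellable poset that is not EC-shellable, as asked for in \cite[Section 7]{LS}.

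The idea of the reduction is to view a recursive atom ordering as a strategy in a game. One player orders the atoms, and the other extends the root by an atom. A truth assignment is recorded by the set of atoms that precede a distinguished atom, and intervals of length three constrain this set. Such intervals were already used to obstruct atom orderings in \cite[Theorem 3.1]{LS}. The main new difficulty is to carry the assignment up the poset. Along an ascent the recording set can only grow and along a descent it can only shrink, so we need gadgets that prevent both.

The paper is organized as follows. Section \ref{sec:background} reviews the definitions and isolates the property that they share. Section \ref{sec:construction} constructs $P(\Phi)$, and Section \ref{sec:correct} relates its shellings to the truth of $\Phi$. Section \ref{sec:pspace} contains the two \PS-completeness theorems. Section \ref{sec:roots} treats edge labelings and the amount of dependence on roots. We close with some questions in Section \ref{sec:open}.

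\section{Background}\label{sec:background}

All posets are finite and bounded, with least element $\zh$ and greatest element $\oneh$. As input to an algorithm, a poset is given by its Hasse diagram. We write $x\lessdot y$ when $y$ covers $x$, and then call $y$ an \textbf{upper cover} of $x$ and $x$ a \textbf{lower cover} of $y$. The \textbf{atoms} of $[x,y]$ are the upper covers of $x$ that lie in $[x,y]$. The rank function of a graded poset is denoted $\rho$. A \textbf{root} of $x$ is a maximal chain $r$ of $[\zh,x]$, and $[x,y]_r$ denotes the \textbf{rooted interval}. If $x\lessdot a$, we write $r\cup a$ for the resulting root of $a$.

A \textbf{chain-edge labeling} assigns a label $\lambda(r,x,y)$, taken from some poset, to each cover relation $x\lessdot y$ and each root $r$ of $x$. It is a \textbf{CL-labeling} if each rooted interval has exactly one maximal chain with strictly increasing labels, and this chain lexicographically precedes all others.

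A chain $x\lessdot a\lessdot z$ with root $r$ is a \textbf{topological ascent} if its label sequence strictly precedes that of every other maximal chain of $[x,z]_r$. The labeling is a \textbf{TCL-labeling} if each rooted interval has exactly one maximal chain made entirely of topological ascents. It is a \textbf{CC-labeling} if, in addition, no maximal chain of a rooted interval has a label sequence equal to, or a prefix of, that of another. Following \cite[Remark 2.5]{LS}, we take the labels of TCL- and CC-labelings to be integers. \textbf{EL-} and \textbf{EC-labelings} are the CL- and CC-labelings that do not depend on the root.

We state the two recursive notions with their roots displayed.

\begin{definition}[\cite{BW83,BW96}]\label{def:rao}
Suppose that for every root $r$ of every $x\in P$ we have a linear ordering of the upper covers of $x$. For $x\lessdot a$, let $F(r\cup a)$ be the set of upper covers of $a$ that lie above some upper cover of $x$ preceding $a$ in the ordering at $r$. Put $F(\{\zh\})=\emptyset$. The orderings form a \textbf{recursive atom ordering} (RAO) if the following hold for every root $r$ of every $x$.
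\begin{enumerate}
\item[(R1)] $F(r)$ is an initial segment of the ordering at $r$.
\item[(R2)] For every $y>x$, each atom $a$ of $[x,y]$ other than the earliest has an upper cover $z\le y$ with $z\in F(r\cup a)$.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{LS}]\label{def:rfas}
A \textbf{recursive first atom set} (RFAS) assigns an atom $\Omega(r,x,y)$ to each rooted interval $[x,y]_r$ with $x<y$, subject to the following. If $y$ does not cover $x$, then the map
\[a\longmapsto\Omega\bigl(r,x,\Omega(r\cup a,a,y)\bigr)\]
on the atoms of $[x,y]$ has $\Omega(r,x,y)$ as its only fixed point, and iterating the map carries every atom to this fixed point.
\end{definition}

We need GRAOs and LCRFASs only through the following known results.

\begin{theorem}\label{thm:known}
Let $P$ be a finite bounded poset.
\begin{enumerate}
\item[(i)] $P$ is CL-shellable if and only if it admits an RAO \cite{BW83,BW96}, if and only if it admits a GRAO \cite{HS}.
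\item[(ii)] $P$ is CC-shellable if and only if it is TCL-shellable, if and only if it admits an LCRFAS \cite[Theorems 4.10 and 6.5]{LS}. Every LCRFAS is an RFAS.
\item[(iii)] If $P$ is CL-shellable, then it is CC-shellable \cite{HS}.
\end{enumerate}
\end{theorem}

For graded posets, (R2) is a statement about graphs. Let $G(x,y)$ be the graph on the atoms of $[x,y]$ in which two atoms are adjacent if they have a common upper cover in $[x,y]$. Call an ordering \textbf{connected} on a graph if every vertex other than the earliest has an earlier neighbor. Then (R2) says that the ordering at $r$ is connected on $G(x,y)$ for every $y>x$. This is automatic when $\rho(y)\le\rho(x)+2$.

Our lower bounds use only one feature of a lexicographic shelling. It is the feature underlying the CR-labelings of \cite{BW96}, and its root-independent form appears in \cite{ER} as a triple assignment.

\begin{definition}\label{def:ascent}
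Let $P$ be graded, and let $f$ choose an atom $f(r,x,z)$ in every rooted interval $[x,z]_r$ of length two. Call $x\lessdot f(r,x,z)\lessdot z$ an \textbf{ascent}. Call a saturated chain with a given root \textbf{ascending} if any three consecutive elements form an ascent, with the root extended along the chain. We say that $f$ is an \textbf{ascent system} if each rooted interval has exactly one ascending maximal chain.
\end{definition}

\begin{lemma}\label{lem:ascent}
Let $P$ be graded.
\begin{enumerate}
\item[(i)] Each CL-labeling, TCL-labeling or RFAS of $P$ gives an ascent system. For an EL- or EC-labeling, this system does not depend on roots.
\item[(ii)] Given an RAO, let $f(r,x,z)$ be the earliest atom of $[x,z]$. Then $f$ is an ascent system, and the ascending chain of $[x,y]_r$ contains the earliest atom of $[x,y]$.
\item[(iii)] Given an RAO, suppose that the labels of a chain-edge labeling strictly increase along each of its orderings, and that $\lambda(r,x,a)<\lambda(r\cup a,a,z)$ exactly when $z\notin F(r\cup a)$. Then $\lambda$ is a CL-labeling.
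\end{enumerate}
\end{lemma}

\begin{proof}
For labelings, (i) restates the definitions. For an RFAS, take $f=\Omega$ and induct on length. For each atom $a$ of $[x,y]$, the unique ascending chain of $[a,y]_{r\cup a}$ contains $\Omega(r\cup a,a,y)$. It extends to an ascending chain of $[x,y]_r$ exactly when $a$ is the fixed point in Definition \ref{def:rfas}.

Parts (ii) and (iii) are the argument of \cite[Theorem 3.2]{BW83}. By induction, the ascending chain of $[a,y]_{r\cup a}$ contains the earliest atom $z$ of $[a,y]$. It extends to an ascending chain of $[x,y]_r$ exactly when $z\notin F(r\cup a)$. By (R1), this means that no atom of $[a,y]$ is in $F(r\cup a)$. By (R2), this means that $a$ is the earliest atom of $[x,y]$. This proves (ii). In (iii) the increasing chains are the ascending ones, and they use the smallest available label at each step.
\end{proof}

Finally, consider a \textbf{quantified Boolean formula}
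\[\Phi=Q_1X_1\cdots Q_nX_n\ \varphi,\qquad Q_i\in\{\exists,\forall\},\]
where $\varphi$ is a conjunction of clauses, each regarded as a nonempty set of literals. Two players assign $X_1,\dots,X_n$ in order, with $Q_i$ indicating who moves. The formula is true exactly when the existential player has a \textbf{winning strategy}, meaning one that always ends with $\varphi$ satisfied. Deciding truth is \PS-complete \cite{SM}. By adding an unused variable, we always assume that $Q_n=\exists$.

\section{A Poset Built from a Quantified Boolean Formula}\label{sec:construction}

The poset $P(\Phi)$ has a small order ideal, the spine, whose maximal chains are the possible sequences of moves of the universal player. Parallel to the spine run wires, two for each literal. The remaining elements are tests, which constrain the wires, and one chain that ties everything together. Having two wires for each literal lets the tests work for an arbitrary ascent system, which need not come from linear orderings.

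\begin{definition}\label{def:spine}
The \textbf{spine} $S$ of $\Phi$ has elements $s_0,\dots,s_n$, together with elements $a_i,b_i$ for each $i$ with $Q_i=\forall$. Its cover relations are
\[s_{i-1}\lessdot s_i\quad\text{if }Q_i=\exists,\qquad
s_{i-1}\lessdot a_i\lessdot s_i\ \text{ and }\ s_{i-1}\lessdot b_i\lessdot s_i\quad\text{if }Q_i=\forall.\]
It is graded, and we put $h=\rho(s_n)$. An upper cover in $S$ is called a \textbf{successor}.

A \textbf{wire} is a pair $(\ell,k)$, where $\ell$ is a literal and $k\in\{1,2\}$; we call it a \textbf{copy} of $\ell$. Two wires \textbf{conflict} if they are copies of complementary literals. For $v\in S$, let $W_v$ be the set of all wires except the copies of those $\neg X_i$ for which $Q_i=\forall$ and $v\not\ge a_i$.

For $1\le i\le n$, let $\cN_i$ consist of the sets $\{X_j,\neg X_j\}$ with $j\le i$, together with the clauses of $\varphi$ if $i=n$. For $N\in\cN_i$, write $N^k=N\times\{k\}$.
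\end{definition}

Notice that $W_v\subseteq W_w$ when $v\le w$, that $W_{b_i}=W_{s_{i-1}}$, and that $N^k\subseteq W_{s_i}$ for $N\in\cN_i$.

\begin{definition}\label{def:P}
The poset $P(\Phi)$ is obtained from $S$ by adding the following elements. Each is listed with all of its lower covers, and these determine its rank.
\begin{enumerate}
\item For $w\in S$ and $m\in W_w$, the \textbf{wire element} $(w,m)$ covers $w$ and every $(v,m)$ with $v\lessdot w$ and $m\in W_v$.
\item For $w\in S\setminus\{s_0\}$ and each conflicting pair $\{m,m'\}\subseteq W_w$, the \textbf{conflict test} $p(w,\{m,m'\})$ covers $(w,m)$ and $(w,m')$.
\item For $1\le i\le n$, $N\in\cN_i$ and $k\in\{1,2\}$, the \textbf{clause test} $q(i,N,k)$ covers $c_{\rho(s_i)+1}$ and every $(s_i,m)$ with $m\in N^k$.
\item For each $i$ with $Q_i=\forall$, the element $z_i$ covers the two elements $(a_i,m)$ with $m$ a copy of $\neg X_i$. For $k\in\{1,2\}$, the \textbf{branch test} $t(i,k)$ covers $z_i$ and $(s_i,(\neg X_i,k))$.
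\item For $2\le j\le h+3$, the element $c_j$ has rank $j$ and covers every element of rank $j-1$ that is not in $S$.
\end{enumerate}
\end{definition}

Thus $P(\Phi)$ is graded, with $\zh=s_0$ and $\oneh=c_{h+3}$, and it can be built from $\Phi$ in polynomial time. The upper covers of $v\in S$ are its successors and the wire elements $(v,m)$ with $m\in W_v$. The spine is an order ideal, so all roots of spine elements lie in $S$.

The next lemma shows that an atom ordering can run into trouble only on the spine. It is an instance of the total semimodularity of \cite[Section 5]{BW83}.

\begin{lemma}\label{lem:free}
If $x\notin S$ and $y>x$, then $G(x,y)$ is complete. Consequently every ordering of the upper covers of $x$ extends to an RAO of $[x,\oneh]$.
\end{lemma}

\begin{proof}
We may assume that $\rho(y)\ge\rho(x)+3$. If $y$ is some $c_j$ or a clause test, then $c_{\rho(x)+2}\le y$, and this element covers all atoms of $[x,y]$. Neither $z_i$ nor a branch test lies three or more ranks above an element outside $S$.

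In the remaining cases $y$ is a wire element or a conflict test. Then $x=(v,m)$, and the atoms of $[x,y]$ have the form $(w,m)$ with $w$ a successor of $v$. If there are two of them, they are $(a_i,m)$ and $(b_i,m)$, and their common upper cover $(s_i,m)$ lies in $[x,y]$.

Hence (R2) holds at $x$ and above it for any orderings, and we are free to choose the later orderings so that (R1) holds.
\end{proof}

We next show that $P(\Phi)$ is shellable whether or not $\Phi$ is true.

\begin{proposition}\label{prop:dual}
The dual of $P(\Phi)$ is CL-shellable.
\end{proposition}

\begin{proof}
We construct orderings of lower covers that satisfy the duals of (R1) and (R2).

First let $x$ be a spine element or a wire element. Any two lower covers of $x$ have a common lower cover that lies above all of their common lower bounds. Indeed, this element is $s_{i-1}$ for the pair $a_i,b_i$, it is $v$ for a pair $w,(v,m)$, and it is $(s_{i-1},m)$ for a pair $(a_i,m),(b_i,m)$. As only spine and wire elements lie below $x$, every ordering of the lower covers of $x$ extends to an RAO of the dual of $[\zh,x]$.

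For each other element $x$ we fix one ordering and check the dual of (R2). For $c_2$, a conflict test, or $z_i$, any ordering works, because the lower covers are wire elements over a single $w\in S$ and their common lower bounds lie in $[\zh,w]$. For $t(i,k)$, put $z_i$ first. The common lower bounds of its two lower covers lie weakly below $(a_i,(\neg X_i,k))$, which both of them cover.

Now let $x$ be $c_j$ with $j\ge3$, or a clause test of rank $j$. List $c_{j-1}$ first, then the wire elements, and then any other lower covers. Among the wire elements $(w,m)$ with a given $w$, begin with one such that $m\in W_v$ for every $v\lessdot w$. A copy of a positive literal has this property. For a clause of $\varphi$ every wire has it, since $Q_n=\exists$.

Let $a\ne c_{j-1}$ be a lower cover of $x$, and let $y$ lie below both $a$ and an earlier lower cover of $x$. We need a lower cover $a'\ge y$ of $a$ that is also covered by an earlier lower cover of $x$. If some lower cover $a'\ge y$ of $a$ is outside $S$, then $c_{j-1}$ covers it and we are done. Otherwise $a=(w,m)$ and $y\le w$. If $a$ is not the first wire element over $w$, take $a'=w$. If it is the first, then our choice of $m$ forces $y=w$. This is impossible, because no earlier lower cover of $x$ lies above $w$.

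It remains to check the dual of (R1) at the elements with fixed orderings. An element $c_j$ is always listed first, and $z_i$ is listed first below a branch test. In these cases the required initial segment is empty. In every other case we reach a test or $z_i$ from some $c_j$. Then all of its lower covers are covered by $c_{j-1}$, and the required initial segment is everything.
\end{proof}

\section{Lexicographic Shellings are Equivalent to Winning Strategies}\label{sec:correct}

We first turn a winning strategy into an RAO. Given an ordering of the upper covers of $v\in S$, we say that a wire $m$ \textbf{precedes} a successor $w$ if $(v,m)$ precedes $w$. The following lemma describes what the tests require.

\begin{lemma}\label{lem:R2}
Let $v\in S$. An ordering of the upper covers of $v$ satisfies \textup{(R2)} provided that the following hold.
\begin{enumerate}
\item[(a)] No successor of $v$ is preceded by two conflicting wires.
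\item[(b)] If $s_i$ is a successor of $v$, then for all $N\in\cN_i$ and $k\in\{1,2\}$, some wire of $N^k$ precedes $s_i$.
\item[(c)] If $v=a_i$, then both copies of $\neg X_i$ precede $s_i$.
\item[(d)] If $v$ has two successors, then they do not occupy the first two positions.
\end{enumerate}
\end{lemma}

\begin{proof}
We examine $G(v,y)$ for each $y>v$ with $\rho(y)\ge\rho(v)+3$. If $y$ is a spine element or a wire element, then $G(v,y)$ is complete.

Let $y=p(w,\{m,m'\})$. The vertices of $G(v,y)$ are the successors of $v$ in $[v,w]$, of which there is at least one, and whichever of $(v,m),(v,m')$ exist. The only possible missing edge joins these two wire elements. By (a) they are not the first two vertices, so the ordering is connected.

Let $y=z_i$ or $y=t(i,k)$. If $v\ne a_i$, then all vertices are successors of $v$ and the graph is complete. If $v=a_i$, then $y=t(i,k)$. The two copies of $\neg X_i$ are adjacent through $z_i$, and $s_i$ is adjacent to one of them. The ordering is connected by (c).

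Let $y=q(i,N,k)$ with $\rho(y)=\rho(v)+3$. The vertices are $s_i$ and all wire elements over $v$. The wire elements are pairwise adjacent through $c_{\rho(v)+2}$, and $s_i$ is adjacent to those whose wire lies in $N^k$. The ordering is connected by (b).

In all remaining cases $y\ge c_{\rho(v)+3}$. Every upper cover of $v$ is then a vertex, and each wire element is adjacent to all other vertices. The ordering is connected by (d).
\end{proof}

\begin{proposition}\label{prop:complete}
If $\Phi$ is true, then $P(\Phi)$ admits an RAO.
\end{proposition}

\begin{proof}
Fix a winning strategy. A root of $s_i$ specifies the universal moves among $X_1,\dots,X_i$: passing through $a_j$ makes $X_j$ false, and passing through $b_j$ makes it true. The strategy then supplies the existential moves. Let $U_i$ be the set of all copies of the $i$ literals that have been made true. At each root of a spine element $v$, order the upper covers as follows, where a set of wires stands for the corresponding wire elements over $v$.
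\[
\begin{array}{ll}
v=s_{i-1},\ Q_i=\exists: & U_{i-1},\ \text{the copies of the literal chosen for }X_i,\ s_i,\ \text{the rest};\\
v=s_{i-1},\ Q_i=\forall: & U_{i-1},\ a_i,\ \text{the copies of }X_i,\ b_i,\ \text{the rest};\\
v=a_i: & U_{i-1},\ \text{the copies of }\neg X_i,\ s_i,\ \text{the rest};\\
v=b_i: & U_{i-1},\ \text{the copies of }X_i,\ s_i,\ \text{the rest};\\
v=s_n: & U_n,\ \text{the rest}.
\end{array}
\]
The wires preceding $s_i$ are exactly those of $U_i$, and $U_n$ satisfies $\varphi$. So conditions (a)--(d) of Lemma \ref{lem:R2} hold, which gives (R2).

The set $F$ at a root of $s_i$ is $U_i$. At a root of $a_i$ it is $U_{i-1}$. At a root of $b_i$ it consists of $U_{i-1}$, the copies of $X_i$, and $s_i$. Each of these is an initial segment, which gives (R1). Lemma \ref{lem:free} supplies the orderings at all roots that leave the spine.
\end{proof}

For the converse, fix an ascent system $f$ on $P(\Phi)$. If $r$ is a root of $v\in S$, if $w$ is a successor of $v$, and if $m\in W_v$, then the atoms of $[v,(w,m)]$ are $w$ and $(v,m)$. We define
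\[B(r,w)=\{m\in W_v: f(r,v,(w,m))=(v,m)\}.\]
When $f$ comes from an RAO, this is the set of wires preceding $w$. The next four lemmas each count the ascending chains in an interval of length three; see Figure \ref{fig:intervals}. We repeatedly use that an interval of length two with only one atom is an ascent.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.85,every node/.style={font=\scriptsize,inner sep=1.5pt}]
\node (a1) at (0,0) {$(v,m)$};
\node (a2) at (1.2,0) {$w$};
\node (a3) at (2.4,0) {$(v,m')$};
\node (a4) at (0.6,1.4) {$(w,m)$};
\node (a5) at (1.8,1.4) {$(w,m')$};
\draw (a1)--(a4)--(a2)--(a5)--(a3);

\node (b0) at (4.4,0) {$(v,m_0)$};
\node (b1) at (5.7,0) {$(v,m)$};
\node (b2) at (7,0) {$(v,m')$};
\node (b3) at (8.2,0) {$w$};
\node (b4) at (5,1.4) {$c_{\rho(v)+2}$};
\node (b5) at (6.5,1.4) {$(w,m)$};
\node (b6) at (7.8,1.4) {$(w,m')$};
\draw (b0)--(b4)--(b1)--(b5)--(b3)--(b6)--(b2)--(b4);

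\node (d1) at (10,0) {$a_i$};
\node (d2) at (11.3,0) {$(v,m)$};
\node (d3) at (12.6,0) {$b_i$};
\node (d4) at (10,1.4) {$(a_i,m)$};
\node (d5) at (11.3,1.4) {$s_i$};
\node (d6) at (12.6,1.4) {$(b_i,m)$};
\draw (d1)--(d4)--(d2)--(d6)--(d3)--(d5)--(d1);
\end{tikzpicture}
\caption{The open intervals from $v$ to a conflict test (left), from $v$ to a clause test with $N^k=\{m,m'\}$ (middle, showing one further wire $m_0$), and from $v=s_{i-1}$ to $(s_i,m)$ when $Q_i=\forall$ (right).}
\label{fig:intervals}
\end{figure}

\begin{lemma}\label{lem:conflict}
The set $B(r,w)$ does not contain two conflicting wires.
\end{lemma}

\begin{proof}
Suppose it contains conflicting wires $m,m'$, and let $y=p(w,\{m,m'\})$. The interval $[(v,m),y]$ has only one atom, so $v\lessdot(v,m)\lessdot(w,m)\lessdot y$ is ascending. The same holds with $m'$ in place of $m$. This gives two ascending chains in $[v,y]_r$.
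\end{proof}

\begin{lemma}\label{lem:clause}
Let $r$ be a root of a lower cover $v$ of $s_i$. Then $B(r,s_i)$ contains a copy of some literal of $N$, for each $N\in\cN_i$. If $v=a_i$, then it contains a copy of $\neg X_i$.
\end{lemma}

\begin{proof}
For the first claim put $z=c_{\rho(v)+2}$ and $y_k=q(i,N,k)$. For the second put $N=\{\neg X_i\}$, $z=z_i$ and $y_k=t(i,k)$. In both cases the lower covers of $y_k$ are $z$ and the elements $(s_i,m)$ with $m\in N^k$, and $z$ does not lie above $s_i$.

Let $u=f(r,v,z)$. Since $N^1$ and $N^2$ are disjoint, we can choose $k$ so that $u$ is not of the form $(v,m)$ with $m\in N^k$. Then $z$ is the only atom of $[u,y_k]$, so $v\lessdot u\lessdot z\lessdot y_k$ is ascending.

Now $f(r\cup s_i,s_i,y_k)=(s_i,m)$ for some $m\in N^k$. The chain $v\lessdot s_i\lessdot(s_i,m)\lessdot y_k$ cannot also be ascending, so $f(r,v,(s_i,m))\ne s_i$. Hence $m\in W_v$ and $m\in B(r,s_i)$.
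\end{proof}

The next two lemmas carry information up the spine.

\begin{lemma}\label{lem:path}
Let $v\lessdot s_i\lessdot u$ in $S$, and let $r$ be a root of $v$. Then $B(r,s_i)\subseteq B(r\cup s_i,u)$.
\end{lemma}

\begin{proof}
Let $m\in B(r,s_i)$. The interval $[(v,m),(u,m)]$ has only the atom $(s_i,m)$, so $v\lessdot(v,m)\lessdot(s_i,m)\lessdot(u,m)$ is ascending. Therefore $v\lessdot s_i\lessdot u\lessdot(u,m)$ is not. Its first three elements form an ascent, because $[v,u]$ has only one atom. So $f(r\cup s_i,s_i,(u,m))\ne u$, which says that $m\in B(r\cup s_i,u)$.
\end{proof}

\begin{lemma}\label{lem:diamond}
Let $Q_i=\forall$, let $r$ be a root of $v=s_{i-1}$, and write $\{a_i,b_i\}=\{w,w'\}$ with $w=f(r,v,s_i)$. Let $m\in W_v$.
\begin{enumerate}
\item[(i)] If $m\in B(r,w)\cap B(r,w')$, then $m\in B(r\cup w,s_i)$.
\item[(ii)] If $m\notin B(r,w)\cup B(r,w')$, then $m\notin B(r\cup w',s_i)$.
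\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=(s_i,m)$. In (i), both $v\lessdot(v,m)\lessdot(w,m)$ and $v\lessdot(v,m)\lessdot(w',m)$ are ascents. So the ascending chain of $[(v,m),y]$ extends to an ascending chain of $[v,y]_r$. Hence $v\lessdot w\lessdot s_i\lessdot y$ is not ascending. It begins with an ascent, so $f(r\cup w,w,y)=(w,m)$.

In (ii), both $v\lessdot w\lessdot s_i$ and $v\lessdot w\lessdot(w,m)$ are ascents. So the ascending chain of $[w,y]$ extends to an ascending chain of $[v,y]_r$. Hence $v\lessdot w'\lessdot(w',m)\lessdot y$ is not ascending. It begins with an ascent, so $f(r\cup w',w',y)\ne(w',m)$.
\end{proof}

We can now read a strategy off from $f$. For a root $r$ of $s_i$ with $i\ge1$, let $B(r)=B(r\setminus\{s_i\},s_i)$. Let $T(r)$ be the set of literals in the variables $X_1,\dots,X_i$ that have a copy in $B(r)$. Put $T(\{s_0\})=\emptyset$.

\begin{proposition}\label{prop:sound}
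Let $f$ be an ascent system on $P(\Phi)$, and let $r$ be a root of $s_i$.
\begin{enumerate}
\item[(i)] $T(r)$ is a truth assignment to $X_1,\dots,X_i$, and it satisfies $\varphi$ if $i=n$.
\item[(ii)] If $r$ contains $a_i$, then $\neg X_i\in T(r)$. If $r$ contains $b_i$, then $X_i\in T(r)$.
\item[(iii)] If a root $r'$ of $s_{i+1}$ extends $r$, then $T(r)\subseteq T(r')$.
\end{enumerate}
Thus $T$ is a winning strategy, and $\Phi$ is true.
\end{proposition}

\begin{proof}
Part (i) follows from Lemmas \ref{lem:conflict} and \ref{lem:clause}. The first half of (ii) is Lemma \ref{lem:clause}. The second half follows from (i), because $W_{b_i}$ contains no copy of $\neg X_i$.

For (iii), let $\ell\in T(r)$ have the copy $m\in B(r)$. If $Q_{i+1}=\exists$, then $m\in B(r')$ by Lemma \ref{lem:path}. Suppose that $Q_{i+1}=\forall$. By Lemma \ref{lem:path}, $m$ lies in both $B(r,a_{i+1})$ and $B(r,b_{i+1})$. By Lemma \ref{lem:conflict}, neither set contains a copy of $\neg\ell$. All copies of $\ell$ and $\neg\ell$ lie in $W_{s_i}$, so Lemma \ref{lem:diamond} applies to them. If $r'$ contains $f(r,s_i,s_{i+1})$, it gives $m\in B(r')$. Otherwise it shows that $B(r')$ contains no copy of $\neg\ell$, and then $\ell\in T(r')$ by (i).

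Finally, when $Q_i=\exists$, the earlier universal moves determine a root $r$ of $s_i$, and the existential player assigns $X_i$ according to $T(r)$. By (ii) and (iii), the assignment after $i$ moves is always $T(r)$ for the corresponding root $r$ of $s_i$. By (i), the final assignment satisfies $\varphi$.
\end{proof}

\section{PSPACE-Completeness}\label{sec:pspace}

We begin with the upper bound, which does not require $P$ to be graded. Although a witness has exponential size, its conditions involve only a root and its one-step extensions. It can therefore be searched for one branch at a time, as in the simulation of alternation in \cite{CKS}.

\begin{proposition}\label{prop:upper}
The existence of an RAO, of an RFAS, and of a TCL-labeling can each be decided in polynomial space.
\end{proposition}

\begin{proof}
In each case we describe a witness by a state $\sigma_r$ of polynomial length for every root $r$. The witness will be valid exactly when, for every root $r$ of every $x$, a polynomial-time condition holds for $x$, $\sigma_r$, and the states $\sigma_{r\cup a}$ with $x\lessdot a$.

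This suffices. To decide whether a state $\sigma$ at $x$ extends, run through all tuples $(\sigma_a)_{x\lessdot a}$. For each tuple, test the condition and decide recursively whether every $\sigma_a$ extends at $a$. The recursion has depth at most $|P|$ and uses polynomial space at each level.

For an RAO, let $\sigma_r$ be the ordering at $r$. For an RFAS, let $\sigma_r$ be the function $y\mapsto\Omega(r,x,y)$. The conditions are those of Definitions \ref{def:rao} and \ref{def:rfas}.

For a TCL-labeling, whether $x\lessdot a\lessdot z$ is a topological ascent depends only on the first two labels of the other maximal chains of $[x,z]_r$, and on whether those chains have length two. So a label with root $r\cup a$ is only ever compared with labels whose root is $r\cup a'$ for some upper cover $a'$ of $x$. There are at most $|P|^2$ labels in this group, and we may renumber them by integers in $\{1,\dots,|P|^2\}$ without changing their relative order. We treat the labels with root $\{\zh\}$ in the same way.

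Let $\sigma_r$ consist of the labels $\lambda(r,x,a)$ and a function $\omega_r$ that selects an atom $\omega_r(y)$ of each interval $[x,y]$ with $y>x$. The condition is that, whenever $y$ does not cover $x$, the atom $\omega_r(y)$ is the unique atom $a$ of $[x,y]$ for which $x\lessdot a\lessdot\omega_{r\cup a}(y)$ is a topological ascent. By induction on length, these conditions hold exactly when each $[x,y]_r$ has a unique topologically ascending chain and this chain contains $\omega_r(y)$.
\end{proof}

\begin{theorem}\label{thm:main}
For each of the following properties, it is \PS-complete to decide whether a finite bounded poset has the property:
\begin{enumerate}
\item[(i)] being CL-shellable, or equivalently admitting an RAO or a GRAO;
\item[(ii)] being CC-shellable, or equivalently being TCL-shellable or admitting an LCRFAS;
\item[(iii)] admitting an RFAS.
\end{enumerate}
Each problem remains \PS-complete for graded posets whose duals are CL-shellable.
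\end{theorem}

\begin{proof}
The problems are in \PS\ by Proposition \ref{prop:upper} and Theorem \ref{thm:known}. The poset $P(\Phi)$ is graded, and its dual is CL-shellable by Proposition \ref{prop:dual}. If $\Phi$ is true, then $P(\Phi)$ has all three properties by Proposition \ref{prop:complete} and Theorem \ref{thm:known}. If $P(\Phi)$ has any of them, then it has an ascent system by Lemma \ref{lem:ascent}, and $\Phi$ is true by Proposition \ref{prop:sound}.
\end{proof}

\begin{remark}
The proof shows that every property lying between CL-shellability and the existence of an ascent system is \PS-hard for graded posets. Unless $\NP=\PS$, no such property can be characterized by the existence of a structure of polynomial size that is checkable in polynomial time. Since \PS\ is closed under complement, the same applies to obstructions.
\end{remark}

We now compare CL- and CC-shellability. The idea is to offer the existential player a first move that wins at once, and to forbid that move by a test which binds a linear ordering of atoms but not a CC-labeling.

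\begin{theorem}\label{thm:ccvscl}
Deciding CL-shellability is \PS-complete for graded CC-shellable posets.
\end{theorem}

\begin{proof}
Let $\Phi=Q_2X_2\cdots Q_nX_n\,\varphi$. Form $\Phi'$ by placing $\exists X_1$ in front and adding $X_1$ to every clause. Every strategy that makes $X_1$ true wins $\Phi'$. A winning strategy that makes $X_1$ false exists exactly when $\Phi$ is true.

Put $u_k=(s_0,(X_1,k))$ for $k=1,2$. Obtain $P^+$ from $P(\Phi')$ by adding three elements. For $k=1,2$, the element $g_k$ covers $s_1$ and $u_k$ and is covered by $c_3$. The element $e$ covers $g_1$ and $g_2$ and is covered by $c_4$. Let $P^-$ be the poset whose Hasse diagram is that of $P^+$ without the edge $u_2\lessdot g_2$. We show that $P^+$ is always CC-shellable, and that it is CL-shellable exactly when $\Phi$ is true.

The proof of Lemma \ref{lem:free} applies to $P^+$ and $P^-$, since $e$ has rank three. The proofs of Lemmas \ref{lem:conflict}--\ref{lem:diamond}, and hence of Proposition \ref{prop:sound}, apply to $P^+$. The only change is that the atom $u$ in the proof of Lemma \ref{lem:clause} may now be $g_1$ or $g_2$, in which case either choice of $k$ works.

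Given a winning strategy for $\Phi'$, take the orderings of Proposition \ref{prop:complete}. At $s_1$, insert $g_1,g_2$ in this order directly after the two wire elements of $U_1$. These orderings satisfy (R2) in $P^\pm$, except possibly on $G(s_0,e)$. Indeed, the old graphs at $s_0$ can only gain edges. Also, $G(s_1,y)$ gains vertices only when $y\ge c_3$, and then $g_1,g_2$ are adjacent to every wire element. In $P^+$ the graph $G(s_0,e)$ is the path $u_1,s_1,u_2$, and in $P^-$ it is the edge $u_1,s_1$. Condition (R1) needs to be rechecked only at $s_1$. We obtain two conclusions.
\begin{itemize}
\item If the strategy makes $X_1$ false, then $s_1$ precedes $u_1$ and $u_2$, and the set $F$ at $s_1$ is $U_1$. So we have an RAO of $P^+$.
\item If the strategy makes $X_1$ true, then in $P^-$ the set $F$ at $s_1$ is $U_1\cup\{g_1\}$. So we have an RAO of $P^-$.
\end{itemize}
In particular, $P^+$ is CL-shellable when $\Phi$ is true.

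Conversely, suppose that $P^+$ has an RAO. Its ascent system gives a winning strategy for $\Phi'$. Suppose that this strategy makes $X_1$ true, so that some copy of $X_1$ precedes $s_1$ in the ordering at $s_0$. Condition (R2) for $q(1,\{X_1,\neg X_1\},k)$ then forces $(X_1,k)$ or $(\neg X_1,k)$ to precede $s_1$, for each $k$. By Lemma \ref{lem:conflict} it is $(X_1,k)$. So $u_1$ and $u_2$ both precede $s_1$, and the ordering is not connected on $G(s_0,e)$. Hence the strategy makes $X_1$ false, and $\Phi$ is true.

It remains to give a CC-labeling of $P^+$. Start with the RAO of $P^-$ found above. Append $g_2$ to the ordering at $u_2$, and use Lemma \ref{lem:free} to choose orderings at the new roots. This gives an RAO of $[a,\oneh]$ for every atom $a$ of $P^+$. List the chains $\zh\lessdot a\lessdot z$ of $P^-$ lexicographically according to its RAO, and put $\zh\lessdot u_2\lessdot g_2$ at the end of the list. Label every relation $\zh\lessdot a$ by $0$. For an atom $a$, label $a\lessdot z$ by the position of $\zh\lessdot a\lessdot z$ in the list. Label each remaining rooted cover relation $x\lessdot y$ by the position of $y$ in the ordering at its root.

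Distinct maximal chains of a rooted interval receive distinct label sequences of equal length. In an interval of length two, the topological ascent passes through the earliest atom, except that in $[\zh,g_2]$ it passes through $s_1$. By Lemma \ref{lem:ascent}(ii), each rooted interval $[x,y]_r$ with $x\ne\zh$ has a unique topologically ascending chain. A topologically ascending chain starting at $\zh$ cannot use $u_2\lessdot g_2$, so it is a chain of $P^-$. On chains of $P^-$, the topological ascents are exactly the ascents of the RAO of $P^-$, because $g_2$ was placed last at $u_2$. So each $[\zh,y]$ also has exactly one topologically ascending chain.
\end{proof}

\section{Edge Labelings and Dependence on Roots}\label{sec:roots}

When labels may not depend on roots, the complexity drops to \NP.

\begin{theorem}\label{thm:edge}
Deciding EL-shellability and deciding EC-shellability are both \NP-complete, even for graded posets of rank four.
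\end{theorem}

\begin{proof}
An edge labeling, together with the order on the labels it uses, has polynomial size. The increasing or topologically ascending chains of each interval can be counted by dynamic programming over the last cover relation used. For an EL-labeling, we then follow the label sequence of the increasing chain of $[x,y]$ in all possible ways from $x$, one step at a time. At each step we check that every available label in $[x,y]$ is at least the next label of that chain. For an EC-labeling, a reachability computation on pairs of elements finds all pairs $(y,y')$ that are endpoints of two distinct saturated chains from $x$ with equal label sequences. We check that no such pair has $y'\le y$. So both problems are in \NP.

For hardness, let $\varphi$ be a conjunction of clauses in $X_1,\dots,X_n$. Apply Definition \ref{def:P} to the spine $s_0\lessdot s_1$, with all wires present at both elements. Let $\cN_1$ consist of the clauses of $\varphi$ and all the sets $\{X_j,\neg X_j\}$. The resulting poset $P$ is graded of rank four. By Lemmas \ref{lem:conflict} and \ref{lem:clause}, any ascent system on $P$ gives an assignment satisfying $\varphi$.

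Conversely, fix a satisfying assignment. Number the wires $m_1,\dots,m_{4n}$ so that $m_1,\dots,m_{2n}$ are the copies of true literals. Write $u_i=(s_0,m_i)$ and $u_i'=(s_1,m_i)$. For an upper cover $y$ of $u_i'$, let $\epsilon(i,y)=i$ if $i$ is the least index of a wire element covered by $y$, and let $\epsilon(i,y)=0$ otherwise. Every such $y$ covers a copy of a true literal, and a conflict test covers exactly one. With $q$ ranging over clause tests and $p$ over conflict tests, define
\begin{gather*}
\lambda(s_0,u_i)=\lambda(s_1,u_i')=i,\qquad \lambda(s_0,s_1)=2n+0.5,\\
\lambda(u_i,c_2)=\begin{cases}1.1&i=1,\\0&i>1,\end{cases}\qquad
\lambda(u_i,u_i')=\begin{cases}i+0.5&i\le2n,\\0.5&i>2n,\end{cases}\\
\lambda(u_i',c_3)=\epsilon(i,c_3)+0.2,\quad \lambda(u_i',q)=\epsilon(i,q)+0.3,\quad \lambda(u_i',p)=\epsilon(i,p)+0.7,\\
\lambda(c_2,c_3)=2,\quad\lambda(c_2,q)=3,\quad\lambda(c_3,\oneh)=3,\quad\lambda(q,\oneh)=\lambda(p,\oneh)=0.
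\end{gather*}
The increasing chains of length two are the following:
\begin{itemize}
\item $s_0\lessdot u_1\lessdot c_2$; \ $s_0\lessdot u_i\lessdot u_i'$ for $i\le2n$; \ $s_0\lessdot s_1\lessdot u_i'$ for $i>2n$;
\item $s_1\lessdot u_i'\lessdot y$ with $\epsilon(i,y)=i$;
\item all chains $u_i\lessdot c_2\lessdot y$ and $u_i\lessdot u_i'\lessdot p$;
\item all chains $x\lessdot c_3\lessdot\oneh$.
\end{itemize}
In each interval of length two, the listed chain is the one through the atom with the smallest label. No two consecutive labels are equal, so we may perturb the labels slightly to make them all distinct without affecting these facts.

Order the upper covers of each element by label. The set $F$ at a root ending in $x\lessdot a$ consists of those $z$ with $\lambda(a,z)<\lambda(x,a)$, so (R1) holds. Condition (R2) holds as in Lemmas \ref{lem:free} and \ref{lem:R2}. By Lemma \ref{lem:ascent}(iii), $\lambda$ is an EL-labeling. Its labels are distinct, so replacing them by their ranks makes it an EC-labeling as well.
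\end{proof}

We now ask how strongly the labels can be forced to depend on the root. The requirements on an RAO at and above a root $r$ of $x$ depend only on $x$ and $F(r)$. So a CL-shellable poset has an RAO in which the ordering at $r$ depends only on this pair. Such an RAO uses at most $2^d$ orderings at an element with $d$ upper covers. This bound is sharp up to a constant factor in the exponent.

\begin{theorem}\label{thm:memory}
For each $n\ge1$ there is a graded CL-shellable poset $P_n$ with $O(n^2)$ elements, containing an element $x$ with $4n+5$ upper covers and $2^n$ roots, that has the following property. For every ascent system $f$ on $P_n$, the functions $z\mapsto f(r,x,z)$ are different for different roots $r$ of $x$. In particular, every RAO of $P_n$ uses $2^n$ different orderings of the upper covers of $x$, and $P_n$ is neither EL- nor EC-shellable.
\end{theorem}

\begin{proof}
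Let $\Phi=\forall X_1\cdots\forall X_n\exists X_{n+1}\,\varphi$, where $\varphi$ is the empty conjunction. Put $P_n=P(\Phi)$ and $x=s_n$. The poset is CL-shellable by Proposition \ref{prop:complete}. The function $z\mapsto f(r,x,z)$ determines $B(r,s_{n+1})$ and hence $T(r\cup s_{n+1})$. By Proposition \ref{prop:sound}, this assignment records for every $i\le n$ whether $r$ contains $a_i$ or $b_i$. So it determines $r$. The last sentence follows from Lemma \ref{lem:ascent}.
\end{proof}

The labels of $P_n$ still follow a simple rule, as do the CL-labelings that arise in applications. Our last result says that such a rule is unlikely to exist in general. Here \Ppoly\ is the class of languages with Boolean circuits of polynomial size.

\begin{corollary}\label{cor:circuits}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every graded CL-shellable poset $P$ has a CL-labeling by integers such that $\lambda(r,x,y)$ is computed from $(r,x,y)$ by a Boolean circuit whose size is bounded by a fixed polynomial in $|P|$.
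\item[(ii)] $\PS\subseteq\Ppoly$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i), and let $L\in\PS$. For each $n$, the reduction of \cite{SM} gives a quantified formula $\Psi$ of polynomial size, with free variables $X_1,\dots,X_{n+1}$, which holds exactly when $X_{n+1}$ is the truth value of $(X_1,\dots,X_n)\in L$. The formula $\Phi=\forall X_1\cdots\forall X_n\exists X_{n+1}\Psi$ is true, so $P(\Phi)$ has a CL-labeling computed by a small circuit. By Proposition \ref{prop:sound}, the labeling gives a winning strategy, whose move $X_{n+1}$ must be the correct truth value. That move is found by forming the root of $s_n$ determined by $X_1,\dots,X_n$ and comparing two pairs of labels. So $L\in\Ppoly$.

Assume (ii). At each root $r$, choose the lexicographically first ordering that begins with $F(r)$ and extends to an RAO. By the proof of Proposition \ref{prop:upper}, these orderings can be computed along any given root in polynomial space. Give the relation from $\zh$ to its $j$th upper cover the label $j$. If $z$ is the $j$th upper cover of $a$ in the ordering at $r\cup a$, put
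\[\lambda(r\cup a,a,z)=\lambda(r,x,a)+j-|F(r\cup a)|.\]
This is a CL-labeling by Lemma \ref{lem:ascent}(iii), and its labels have absolute value at most $|P|^2$. Each bit of a label is computable from $P$, the root and the cover relation in polynomial space, and hence by a circuit of polynomial size.
\end{proof}

\section{Open Questions}\label{sec:open}

The posets $P(\Phi)$ are not lattices, since the same two wire elements can be covered by several tests. It would be interesting to know whether Theorem \ref{thm:main} holds for graded lattices, or for Eulerian posets. A second question concerns Theorem \ref{thm:memory}, which gives a poset with $N$ elements requiring $2^{\Omega(\sqrt N)}$ orderings at one element. Can $2^{\Omega(N)}$ orderings be necessary? Finally, the order complex of $P(\Phi)$ is always shellable, so our reduction says nothing about properties that depend only on the order complex. In particular, it does not determine the complexity of deciding whether the order complex of a given poset is vertex decomposable.

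\begin{thebibliography}{99}

\bibitem{Bj80} A. Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{BW82} A. Bj\"orner and M. Wachs, \emph{Bruhat order of Coxeter groups and shellability}, Adv. Math. \textbf{43} (1982), 87--100.

\bibitem{BW83} A. Bj\"orner and M. Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BW96} A. Bj\"orner and M. Wachs, \emph{Shellable nonpure complexes and posets. I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{CKS} A. Chandra, D. Kozen, and L. Stockmeyer, \emph{Alternation}, J. ACM \textbf{28} (1981), 114--133.

\bibitem{ER} R. Ehrenborg and M. Readdy, \emph{On the non-existence of an $R$-labeling}, Order \textbf{28} (2011), 437--442.

\bibitem{GPPTW} X. Goaoc, P. Pat\'ak, Z. Pat\'akov\'a, M. Tancer, and U. Wagner, \emph{Shellability is NP-complete}, J. ACM \textbf{66} (2019), Art. 21.

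\bibitem{Hersh} P. Hersh, \emph{Lexicographic shellability for balanced complexes}, J. Algebraic Combin. \textbf{17} (2003), 225--254.

\bibitem{HS} P. Hersh and G. Stadnyk, \emph{Generalized recursive atom ordering and equivalence to CL-shellability}, arXiv:2212.03949.

\bibitem{Kozlov} D. Kozlov, \emph{General lexicographic shellability and orbit arrangements}, Ann. Comb. \textbf{1} (1997), 67--90.

\bibitem{LS} S. Lacina and G. Stadnyk, \emph{Equivalences and distinctions in lexicographic shellability of posets}, arXiv:2503.22110.

\bibitem{Li} T. Li, \emph{CL-shellable posets with no EL-shellings}, arXiv:1907.06833.

\bibitem{PT} P. Pat\'ak and M. Tancer, \emph{Shellability is hard even for balls}, arXiv:2211.07978.

\bibitem{SW} A. Santamar\'ia-Galvis and R. Woodroofe, \emph{Shellings from relative shellings, with an application to NP-completeness}, arXiv:1906.01651.

\bibitem{SM} L. Stockmeyer and A. Meyer, \emph{Word problems requiring exponential time}, Proc. Fifth ACM Symposium on Theory of Computing, 1973, 1--9.

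\bibitem{VW} A. Vince and M. Wachs, \emph{A shellable poset that is not lexicographically shellable}, Combinatorica \textbf{5} (1985), 257--260.

\bibitem{Wachs} M. Wachs, \emph{Poset topology: tools and applications}, Geometric Combinatorics, IAS/Park City Math. Ser., vol. 13, Amer. Math. Soc., 2007, 497--615.

\bibitem{Walker} J. Walker, \emph{A poset which is shellable but not lexicographically shellable}, European J. Combin. \textbf{6} (1985), 287--288.

\bibitem{Woodroofe} R. Woodroofe, \emph{Partitionability is NP-complete}, arXiv:2610.27083.

\end{thebibliography}

\end{document}
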